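\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Coupling-Independent Bounds on the Pair Production of Heavy Leptons with $U(1)'$ Charge at Linear Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how far a new neutral gauge boson can suppress $e^+e^-\to l'^+l'^-$, where $l'$ is a heavy lepton decaying to a $W$ boson and a stable neutrino. For a chiral lepton, no single $Z'$ can bring the cross section at $\sqrt s=3$ TeV below $0.123\,\beta^3$ times the pointlike value, whatever its mass, width, couplings and mixing. The bound is sharp. Stronger bounds hold for any number of $Z'$ bosons under which the electron is neutral. We also bound the signal acceptance for all masses and couplings, and combine the results with published backgrounds in a parton-level estimate with statistical errors only. Without kinetic mixing, the 95\% C.L.\ sensitivity at $3$ TeV and $100$ fb$^{-1}$ grows from $|x|<1$, $M_{l'}<800$ GeV to every value of the charge parameter $x$ and $M_{l'}<1.4$ TeV. For an arbitrary $Z'$, $5$ ab$^{-1}$ reaches $840$ GeV, which lies above the largest mass allowed by tree-level unitarity.
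\end{abstract}
\maketitle

\section{Introduction}

The standard model (SM) neither fixes the number of fermion families nor contains a dark matter candidate, and this keeps heavy leptons among the targets of present and planned colliders. ATLAS excludes doublets of vector-like electrons up to $1220$ GeV \cite{ATLAS}, assuming that they decay to light leptons. Such limits do not apply if a parity forces the decay to end in a stable heavy neutrino. Chiral leptons are also constrained by Higgs data \cite{Barducci}, in a way that depends on the scalar sector. We consider only their direct production.

Lee and Soni \cite{LeeSoni} obtained such a parity from a $U(1)'$ symmetry that acts on a fourth family alone, with charges depending on one parameter $x$. Ar\i{}, \c{C}ak\i{}r and Kuday \cite{ACK} studied the resulting signal $e^+e^-\to l'^+l'^-\to W^+W^-\nu'\bar\nu'$. They found sensitivity to $-1<x<1$ for $M_{l'}<800$ GeV at $\sqrt s=3$ TeV with $100$ fb$^{-1}$.

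Later studies of related signals use chosen values of the couplings. Bhattacharya, Jahedi and Wudka \cite{BJW} determined how well benchmark $Z$ couplings of a heavy lepton can be measured. Klamka and \.Zarnecki \cite{KZ} found, with full simulation, a reach of about $1$ TeV for charged scalars in the same final state. For vector-like leptons with SM gauge couplings and visible decays, Liu and Moretti \cite{LM} obtained a $5\sigma$ reach of $1440$ GeV with $1$ ab$^{-1}$, and polarized rates are given in Ref.~\cite{SAM}. A reach near the beam energy is thus expected when the couplings are known \cite{CLIC}. It need not survive new production amplitudes. Egana-Ugrinovic, Low and Ruderman \cite{ELR} showed that interference with scalar exchange can lower the LEP rate for charged fermions by a factor of three and weaken the mass limit. A $U(1)'$ model always contains a possible interfering amplitude, that of the $Z'$.

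In this work we minimize the signal analytically over all parameters of the new gauge bosons and bound the acceptance uniformly. The tools are the factorized form of $Z'$ exchange \cite{Leike}, the Eckart--Young theorem on low-rank approximation \cite{EY}, and the standard angular distributions of spin-one states. The first of our three cross section bounds makes precise the familiar idea that photon exchange sets a minimal rate. To our knowledge the other two, and the resulting reach for an arbitrary $Z'$, are new. No simulation is used.

\section{Heavy Leptons}

Collect the neutral gauge fields in $V=(W^3,B,X_1,\dots,X_n)$. Their quadratic terms and fermion couplings are
\begin{equation}
{\cal L}=-\tfrac14N_{ab}V^a_{\mu\nu}V^{b\mu\nu}+\tfrac12{\cal M}^2_{ab}V^a_\mu V^{b\mu}+\sum_f\bar f\gamma^\mu\,(q_f\cdot V_\mu)\,f ,
\end{equation}
where $f$ runs over chiral fermions and $q_f=(gT_3,\,g'Y,\,q_f^X)$. We normalize $N_{BB}=1$, and $SU(2)$ invariance requires $N_{3a}=\delta_{3a}$. The entries $N_{BX}$ describe kinetic mixing \cite{Holdom}. The model of Ref.~\cite{LeeSoni} has $n=1$ and $q^X_f=g_X{\cal Q}_f$, with the charges of Table~\ref{tab:charges}.

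\begin{table}[h]
\caption{Charges of the leptons and of the neutral Higgs components \cite{LeeSoni}.\label{tab:charges}}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $e_L$ & $e_R$ & $l'_L$ & $l'_R$ & $\Phi^0$ & $\Phi'^0$\\ \hline
$T_3$ & $-1/2$ & $0$ & $-1/2$ & $0$ & $-1/2$ & $-1/2$\\ \hline
$Y$ & $-1/2$ & $-1$ & $-1/2$ & $-1$ & $1/2$ & $1/2$\\ \hline
${\cal Q}$ & $0$ & $0$ & $-1-3x$ & $-1-6x$ & $0$ & $3x$\\ \hline
\end{tabular}
\end{table}

The doublet $\Phi$ gives mass to the SM fermions and $\Phi'$ to the new family. Their vacuum values obey $v_1^2+v_2^2=v^2=(246\ {\rm GeV})^2$. Gauge invariance of the Yukawa terms fixes their charge vectors, so that
\begin{equation}
{\cal M}^2=v_1^2h_1h_1^T+v_2^2h_2h_2^T+{\cal M}_S^2,\qquad h_1=q_{e_L}-q_{e_R},\quad h_2=q_{l'_L}-q_{l'_R}.
\label{eq:mass}
\end{equation}
Here ${\cal M}_S^2$ comes from singlets and acts only on the $X$ fields, all of which we take to be massive. The $(W^3,B)$ block of the inverse propagator $K=sN-{\cal M}^2$ is then the SM one. We call it $K_0$. At tree level it is fixed by $\alpha$, $G_F$ and $m_W$, independently of the $X$ fields.

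We treat three classes of models.
\begin{itemize}
\item[A.] There is any number of $X$ fields, with $q_e^X=0$ and no kinetic mixing. This includes the model as defined in Ref.~\cite{LeeSoni}.
\item[B.] The same, with arbitrary kinetic mixing.
\item[C.] There is one $X$ field, with arbitrary mass, mixing and couplings to both $e$ and $l'$.
\end{itemize}

The mass $M\equiv M_{l'}$ of a chiral lepton cannot be arbitrarily large \cite{CFH}. Exchange of a doublet with vacuum value $v_k$ gives a fermion of mass $m_f$ and $N_c$ colors the $J=0$ amplitude $|a_0|=N_cm_f^2/(8\pi v_k^2)$. Imposing $|a_0|\le1/2$ on $l'$ and on the top quark, and adding the two conditions, gives
\begin{equation}
M^2+3m_t^2\le4\pi v^2,\qquad\text{so}\qquad M<830\ {\rm GeV}\quad\text{for } m_t\ge160\ {\rm GeV}.
\label{eq:unit}
\end{equation}

As in Ref.~\cite{ACK}, we assume that $l'\to\nu'W$ has unit branching ratio, that $W$ is on shell and that $\nu'$ escapes detection. We use the narrow-width approximation and take $m_{\nu'}>50$ GeV. The numerical inputs are $\alpha=1/128$, $s_W^2=0.231$, $m_W=80.4$ GeV and $m_Z=91.2$ GeV.

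\section{Cross Sections}

For chiralities $i,j\in\{L,R\}$ define
\begin{equation}
\phi_j=K^{-1}q_{l'_j},\qquad A_{ij}=\frac{s}{e^2}\,q_{e_i}\cdot\phi_j,\qquad A_{iV},A_{iA}=\tfrac12(A_{iL}\pm A_{iR}).
\end{equation}
The longitudinal parts of the propagators drop out for massless electrons. The unpolarized cross section has the standard form \cite{Djouadi} $\sigma=\sigma_0R$, where
\begin{equation}
R=\frac12\sum_{i=L,R}\left(f_V|A_{iV}|^2+f_A|A_{iA}|^2\right),\qquad f_V=\frac{\beta(3-\beta^2)}2,\quad f_A=\beta^3 .
\label{eq:R}
\end{equation}
Here $\beta^2=1-4M^2/s$, and $\sigma_0=4\pi\alpha^2/3s$ equals $99.55$ fb at $1$ TeV and $11.06$ fb at $3$ TeV. Photon and $Z$ exchange alone give
\begin{equation}
A^0_{iV}=1+\tfrac12\chi g_ic_V,\qquad A^0_{iA}=\tfrac12\chi g_ic_A,\qquad \chi=\frac{s}{s_W^2c_W^2(s-m_Z^2)},
\label{eq:A0}
\end{equation}
with $g_L=s_W^2-\frac12$ and $g_R=s_W^2$. For the lepton of Table~\ref{tab:charges}, $c_V=2s_W^2-\frac12$ and $c_A=-\frac12$.

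Table~\ref{tab:xs} shows that the cross sections of Ref.~\cite{ACK} are reproduced to better than 1\% by inserting $c_V=-2-9x$ and $c_A=3x$ in Eq.~(\ref{eq:A0}). That calculation therefore amounts to using the $U(1)'$ charges in the $Z$ vertex. In the gauge theory these charges multiply $X$, and $x$ affects the rate only through mixing. We will cover both treatments.

\begin{table}[h]
\caption{Cross sections in fb at $\sqrt s=3$ TeV. The first four rows use $c_V=-2-9x$ and $c_A=3x$ in Eq.~(\ref{eq:A0}), with the values of Ref.~\cite{ACK} in parentheses.\label{tab:xs}}
\begin{tabular}{|l|c|c|}
\hline
 & $M=200$ GeV & $M=800$ GeV\\ \hline
$x=-1$ & 322 (321) & 294 (294)\\
$x=-0.25$ & 14.1 (14.2) & 12.6 (12.6)\\
$x=0$ & 35.5 (35.5) & 34.3 (34.3)\\
$x=1$ & 740 (739) & 699 (698)\\ \hline
Gauge theory without mixing & 12.5 & 11.6\\ \hline
Lower bound, class A & 10.9 & 10.6\\
Lower bound, class B, $\delta\le0.05$ & 2.30 & 1.83\\
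Lower bound, class C & 1.32 & 0.82\\ \hline
\end{tabular}
\end{table}

\emph{Class A.} The photon direction $p=(1/g,1/g',0,\dots,0)$ satisfies ${\cal M}^2p=0$ and $p\cdot q_{l'_j}=-1$. Without kinetic mixing $Np=p$. Contracting $K\phi_j=q_{l'_j}$ with $p$ therefore gives $p\cdot\phi_j=-1/s$. Since $q_e^X=0$, we also have $g_Rq_{e_L}-g_Lq_{e_R}=-\frac12e^2p$. Hence
\begin{equation}
g_RA_{LV}-g_LA_{RV}=\tfrac12 .
\label{eq:sumA}
\end{equation}
The Cauchy--Schwarz inequality gives $|A_{LV}|^2+|A_{RV}|^2\ge1/[4(g_L^2+g_R^2)]$. Dropping the axial term in Eq.~(\ref{eq:R}), we obtain
\begin{equation}
R\ \ge\ \frac{f_V}{1+(1-4s_W^2)^2}\ >\ 0.994\,f_V .
\label{eq:boundA}
\end{equation}
The amplitudes (\ref{eq:A0}) obey Eq.~(\ref{eq:sumA}) for every $c_V$, so the bound also holds in the treatment of Ref.~\cite{ACK}, for all real $x$. It is attained for $c_A=0$ and one value of $c_V$. Only the electric charge of $l'$ was used, so it holds for vector-like leptons as well.

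\emph{Class B.} Kinetic mixing spoils Eq.~(\ref{eq:sumA}), but it does not enter the $W^3$ row of $K\phi_j=q_{l'_j}$. By Eq.~(\ref{eq:mass}) this row reads
\begin{equation}
s\,\phi_j^3+\frac g2\left(v_1^2\,h_1\cdot\phi_j+v_2^2\,h_2\cdot\phi_j\right)=gT_3(l'_j).
\end{equation}
Multiply by $g/e^2$ and use $g\phi^3_j=(q_{e_R}-2q_{e_L})\cdot\phi_j$. The half-sum and half-difference over $j$ give
\begin{equation}
(2-\rho_1)A_{La}-(1-\rho_1)A_{Ra}=\frac1{4s_W^2}+\rho_2C_a,\qquad a=V,A,
\label{eq:sumB}
\end{equation}
where $\rho_k=2m_W^2v_k^2/(sv^2)$ and $C_j=(s/e^2)\,h_2\cdot\phi_j$. Because $h_2=q_{l'_L}-q_{l'_R}$, the $C_a$ are combinations of $s$-channel amplitudes for $l'^+l'^-\to l'^+l'^-$, in units of photon exchange.

Put $\delta=4s_W^2\rho_2\max_a|C_a|$. Above threshold $0\le\rho_1<1$, so $(2-\rho_1)^2+(1-\rho_1)^2\le5$. For $\delta\le1$, the Cauchy--Schwarz inequality applied to Eq.~(\ref{eq:sumB}) gives
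\begin{equation}
R\ \ge\ \frac{(1-\delta)^2}{160\,s_W^4}\,(f_V+f_A)\ \ge\ 0.117\,(1-\delta)^2(f_V+f_A).
\label{eq:boundB}
\end{equation}
At $3$ TeV, $\delta\le1.33\times10^{-3}\max_a|C_a|$. Thus $\delta\le0.05$, and $R>0.105\,(f_V+f_A)$, unless these amplitudes exceed $37$ times photon exchange. That can happen near a $Z'$ pole or at strong coupling. The next bound needs no such condition.

\emph{Class C.} Split $K$ and the charge vectors into their $(W^3,B)$ and $X$ parts,
\begin{equation}
K=\begin{pmatrix}K_0&k\\k^T&K_X\end{pmatrix},\qquad q_f=(\bar q_f,\,q_f^X).
\end{equation}
Block inversion gives, exactly,
\begin{equation}
A_{ij}=A^0_{ij}+\frac{s}{e^2}\,\frac{u_{e_i}\,u_{l'_j}}{K_X-k^TK_0^{-1}k},\qquad u_f=q_f^X-k^TK_0^{-1}\bar q_f .
\label{eq:schur}
\end{equation}
We allow $k$ and $K_X$ to be arbitrary complex functions of $s$. This includes the $Z'$ width and all self-energies with an external $X$ leg, whose absorptive parts matter near the pole and were left out in classes A and B.

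Let $G$ be the $2\times2$ matrix with entries $G_{ia}=\sqrt{f_a/2}\,A_{ia}$, so that $R=\sum_{i,a}|G_{ia}|^2$. Define the real matrix $G^0$ from $A^0$ in the same way. By Eq.~(\ref{eq:schur}), $G-G^0$ has rank at most one. There is therefore a unit vector $\zeta\in\mathbb C^2$ with $\zeta^\dagger G=\zeta^\dagger G^0$, and
\begin{equation}
R\ \ge\ \|\zeta^\dagger G\|^2=\zeta^\dagger G^0G^{0T}\zeta\ \ge\ \lambda_-(\beta),
\end{equation}
where $\lambda_-$ is the smaller eigenvalue of $G^0G^{0T}$. This is the Eckart--Young argument \cite{EY}.

The trace of $G^0G^{0T}$ is $R_0$, the value of $R$ without the $Z'$. Equation~(\ref{eq:A0}) gives $A^0_{LV}A^0_{RA}-A^0_{RV}A^0_{LA}=-\chi/8$, so its determinant is $f_Vf_A\chi^2/256$. Consequently
\begin{equation}
R\ \ge\ \lambda_-(\beta)=\frac12\left[R_0-\sqrt{R_0^2-\frac{\chi^2f_Vf_A}{64}}\ \right].
\label{eq:boundC}
\end{equation}
The bound is sharp. Take an unmixed $Z'$ and choose its real couplings so that $G-G^0$ is minus the leading term in the singular value decomposition of $G^0$. Then $R=\lambda_-$.

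Since $f_V\ge f_A=\beta^3$, the matrix $G^0G^{0T}$ is at least $\beta^3$ times its value at $\beta=1$, and so $\lambda_-(\beta)\ge\beta^3\lambda_-(1)$. At $3$ TeV we have $\chi=5.6346$ and $R_0=1.0048f_V+0.1247f_A$, which give $\lambda_-(1)=0.1232$. At $1$ TeV, $\lambda_-(1)=0.1251$. At both energies, then,
\begin{equation}
\boxed{\ \sigma(e^+e^-\to l'^+l'^-)\ \ge\ 0.123\,\beta^3\,\sigma_0\quad\text{for every single }Z'.\ }
\label{eq:main}
\end{equation}
Almost nothing is lost in this last step. Taking $\zeta$ orthogonal to the first column of $G^0$ shows that $\lambda_-(\beta)\le\beta^3\chi^2/[128\sum_i(A^0_{iV})^2]$, which is below $0.124\,\beta^3$ at $3$ TeV.

Both hypotheses, chirality and a single $Z'$, are needed. For a fermion of charge $Q_f$, the $1$ in Eq.~(\ref{eq:A0}) is replaced by $-Q_f$, and $\det(A^0_{ia})=-Q_fc_A\chi/4$. The minimal rate is therefore positive exactly when $Q_fc_A\ne0$. At a given energy, one suitably coupled $Z'$ can cancel the Born amplitude of a vector-like lepton completely. Two can cancel that of a chiral lepton, since $A^0$ is a sum of two matrices of rank one.

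\section{Analysis}

We use the final state $l^\pm+2j+$MET, with $l=e,\mu$. Counting both charges, its branching ratio is ${\rm Br}=2\times0.22\times0.68=0.299$. The last row of Table IV of Ref.~\cite{ACK} corresponds to one charge; we count both, for signal and background alike. Two selections are considered:
\begin{itemize}
\item[I.] The lepton cuts of Ref.~\cite{ACK}, $p_T>15$ GeV and $|\eta|<1.5$.
\item[II.] $E>10$ GeV and $|\cos\theta|<0.98$ for the lepton and both quarks, and a missing mass above $100$ GeV.
\end{itemize}
The acceptance depends on the masses, and on the couplings through the spin correlations. We bound it using two properties that hold for all of them.

The first concerns angles. Fix the electron helicity and the momentum of one final particle, and sum over all other final-state variables. The result is a positive, rotation-covariant tensor contracted with the beam current, which has $J=1$ and $J_z=\pm1$. At fixed particle energy, the distribution in $\cos\theta$ is therefore a nonnegative combination of $(1\pm\cos\theta)^2$ and $\sin^2\theta$. These shapes put the fractions $(3c+c^3)/4$ and $(3c-c^3)/2$ in the range $|\cos\theta|<c$, and the first is the smaller. Thus
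\begin{equation}
P(|\cos\theta|<c\mid E)\ \ge\ F(c)\equiv\frac{3c+c^3}4 .
\label{eq:F}
\end{equation}

The second concerns energies. Let a $W$ have energy $m_W\cosh y$. Let $z$ be the cosine of the decay angle of a massless fermion in the $W$ rest frame, measured from the flight direction. The fermion energy is $E=\frac12m_W(\cosh y+z\sinh y)$. For $E_0<m_W/2$ put
\begin{equation}
z_0=\sqrt{1-4E_0^2/m_W^2},\qquad t=\tfrac12(1-z_0).
\end{equation}
For every $y$ we have $\cosh y-z_0\sinh y\ge\sqrt{1-z_0^2}=2E_0/m_W$. So $E<E_0$ requires $z<-z_0$.

For any $W$ spin state, $z$ is distributed as a mixture of $\frac38(1-z)^2$, $\frac34(1-z^2)$ and $\frac38(1+z)^2$. These give the range $z<-z_0$ the probabilities $1-(1-t)^3$, $3t^2-2t^3$ and $t^3$. The first exceeds the second by $3t(1-t)^2$ and the third by $3t(1-t)$. Hence
\begin{equation}
P(E<E_0)\ \le\ H(E_0)\equiv1-(1-t)^3 .
\label{eq:H}
\end{equation}
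In a hadronic decay, either quark can have $E<E_0$ only if $|z|>z_0$. The three shapes are those that led to Eq.~(\ref{eq:F}), so this has probability at most $1-F(z_0)$.

In selection I, a lepton of energy $E>15$ GeV passes when $|\cos\theta|<c(E)$, where $c(E)$ is the smaller of $\tanh1.5$ and $\sqrt{1-(15\,{\rm GeV}/E)^2}$. The function $F(c(E))$ is nondecreasing. We bound it below by a step function with values $F_r=F(c(E_r))$ and $F_0=0$. Equations~(\ref{eq:F}) and (\ref{eq:H}) and Table~\ref{tab:acc} then give
\begin{equation}
\epsilon_{\rm I}\ \ge\ \sum_{r=1}^6(F_r-F_{r-1})\,[1-H(E_r)]\ >\ 0.669\ >\ \frac23 .
\end{equation}

\begin{table}[h]
\caption{Values used in the acceptance bound for selection I.\label{tab:acc}}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$E_r$ (GeV) & 16 & 18 & 20 & 25 & 30 & 35\\ \hline
$F_r$ & 0.2715 & 0.4568 & 0.5684 & 0.7280 & 0.8119 & 0.8620\\ \hline
$1-H(E_r)$ & 0.8811 & 0.8495 & 0.8141 & 0.7087 & 0.5776 & 0.4151\\ \hline
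\end{tabular}
\end{table}

In selection II, the missing mass of a signal event is at least $2m_{\nu'}>100$ GeV, so that cut removes nothing. Each angular cut removes at most $1-F(0.98)<0.02971$. For $E_0=10$ GeV, both $H(E_0)$ and $1-F(z_0)$ are below $0.04642$. Adding the losses,
\begin{equation}
\epsilon_{\rm II}\ \ge\ 1-3\times0.02971-2\times0.04642\ >\ 0.818 .
\end{equation}

The backgrounds are taken from Ref.~\cite{ACK}. At $1$ ($3$) TeV that work gives $2870$ ($498$) fb for $WW$, $65.2$ ($38.2$) fb for $WWZ$, $4.21$ ($1.25$) fb for $WWh$ and $33.8$ ($147$) fb for $WW\nu\bar\nu$. It weights $WWZ$ by $0.20$ and $WWh$ by $0.016$, and reports that selection I keeps 25\% (10\%) of $WW$ and half of $WWZ$. Selection II removes $WW\to l\nu jj$, whose missing mass is zero. We let all other background events pass. The background cross section is then at most ${\rm Br}\cdot b$, with
\begin{equation}
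b_{\rm I}=758\ (201)\ {\rm fb},\qquad b_{\rm II}=47\ (155)\ {\rm fb}.
\end{equation}
The significance obeys
\begin{equation}
\frac{S}{\sqrt B}\ \ge\ \kappa R,\qquad \kappa=\sigma_0\,\epsilon\,\sqrt{\frac{{\rm Br}\,L_{int}}{b}} ,
\label{eq:Z}
\end{equation}
where $\epsilon$ is the lower bound on the acceptance. We require $S/\sqrt B\ge1.96$ for 95\% C.L.\ sensitivity and $S/\sqrt B\ge5$ for discovery. The bounds on $R$ increase with $\beta$, so each requirement holds for all masses below some limit. In class A the limit has the closed form
\begin{equation}
M_{\max}=\frac{\sqrt s}2\left[1-4\sin^2\!\left(\frac13\arcsin\frac{Z}{0.994\,\kappa}\right)\right]^{1/2},
\end{equation}
where $Z$ is the required significance. Table~\ref{tab:reach} lists the results.

\begin{table}[h]
\caption{Masses in GeV up to which every model of a class is accessible at 95\% C.L.\,/\,$5\sigma$, rounded down to a multiple of 5 GeV. Class B assumes $\delta\le0.05$. A dash means that the bound guarantees no reach.\label{tab:reach}}
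\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\sqrt s$ & $L_{int}$ & Selection & $\kappa$ & Class A & Class B & Class C\\ \hline
1 TeV & 10 fb$^{-1}$ & II & 20.5 & 495 / 490 & 415 / -- & 195 / --\\
1 TeV & 1 ab$^{-1}$ & II & 205 & 495 / 495 & 495 / 490 & 450 / 405\\ \hline
3 TeV & 100 fb$^{-1}$ & I & 2.84 & 1290 / -- & -- / -- & -- / --\\
3 TeV & 100 fb$^{-1}$ & II & 3.97 & 1405 / -- & -- / -- & -- / --\\
3 TeV & 1 ab$^{-1}$ & II & 12.5 & 1490 / 1440 & 865 / -- & -- / --\\
3 TeV & 5 ab$^{-1}$ & I & 20.1 & 1495 / 1475 & 1240 / -- & 565 / --\\
3 TeV & 5 ab$^{-1}$ & II & 28.1 & 1495 / 1485 & 1360 / 675 & 840 / --\\ \hline
\end{tabular}
\end{table}

With the cuts and luminosity of Ref.~\cite{ACK}, class A is accessible for all $x$ up to $1290$ GeV. Selection II raises this to $1405$ GeV, and covers $M<800$ GeV with $27$ fb$^{-1}$. It also closes the interval $-0.4<x<0.1$ that was left open in Ref.~\cite{ACK} for $M=400$ GeV at $1$ TeV and $10$ fb$^{-1}$. In class C the limit of $840$ GeV lies above the ceiling (\ref{eq:unit}). At the level of this analysis, no single $Z'$ can hide a chiral lepton of any allowed mass from $5$ ab$^{-1}$ at $3$ TeV.

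The cross section and acceptance bounds are proved within the Born and narrow-width approximations. The entries of Table~\ref{tab:reach} rest on further assumptions, most of them shared with Ref.~\cite{ACK}.
\begin{itemize}
\item Beam radiation, detector effects and reducible backgrounds are omitted, and selection II assumes that the missing mass is resolved. The numbers are therefore not directly comparable with the detector-level results of Refs.~\cite{KZ,LM}. Class A has a wide margin: a signal three times smaller over a background of $340$ fb, the size found after preselection in Ref.~\cite{KZ}, would still give 95\% C.L.\ sensitivity up to $1370$ GeV with $5$ ab$^{-1}$. The class C entry has no such margin.
\item Only statistical errors are counted. With selection II at $3$ TeV, $S/B$ at the 95\% C.L.\ limit is about 3\% for $100$ fb$^{-1}$ and 0.4\% for $5$ ab$^{-1}$. The background must be known better than this.
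\item The narrow-width approximation is best for a small splitting $M-m_{\nu'}$. For a light $\nu'$, $\Gamma/M\simeq M^2/(16\pi v^2)$ is already $0.2$ at $800$ GeV. Splittings below $m_W$ are not covered.
\item Above $830$ GeV the entries are formal for a chiral lepton, because of Eq.~(\ref{eq:unit}). The class A entries remain meaningful for vector-like leptons with the same decay.
\end{itemize}

\section{Conclusion}

Photon and $Z$ exchange give a chiral charged lepton an amplitude matrix of rank two, and one $Z'$ changes this matrix only by rank one. The pair production cross section therefore has the sharp lower bound (\ref{eq:boundC}), which is $0.123\,\beta^3\sigma_0$ at $3$ TeV. When the electron carries no new charge, the bounds (\ref{eq:boundA}) and (\ref{eq:boundB}) hold for any number of new gauge bosons. Together with the uniform acceptance bounds, they replace a scan over couplings by a statement valid for all of them. In a parton-level analysis of $l^\pm+2j+$MET, the model without kinetic mixing is accessible for every $x$ up to $1.4$ TeV with $100$ fb$^{-1}$. With an arbitrary $Z'$, $5$ ab$^{-1}$ covers the mass range allowed by tree-level unitarity at 95\% C.L., provided that the $W$ bosons are on shell.

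\end{document}
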